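\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=22mm, right=22mm, bottom=30mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lt}[1]{\langle #1\rangle}

\begin{document}
\title{\Large\textbf{MONOCHROMATIC PROGRESSIONS\\ AND THE DISTANCE TO HILBERT SPACE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus showed that Euclidean space of any dimension has a 4-colouring with no monochromatic progression $x-v,x,x+v$ with $\|v\|=1$. Motivated by the block sets conjecture, Ivan, Leader and Walters asked whether this obstruction disappears in the $l_1$ norm.\par
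We show that the obstruction characterises Hilbert space, and that the number of colours measures the distance to it. Let $X$ be any normed space, and let $D$ be its Banach--Mazur distance to an inner product space. Then the least number of colours with which one can avoid unit progressions in all $l_2$-powers of $X$ lies between $2D^2$ and $2D^2+3$. If $D$ is infinite, then every finite Euclidean set, spherical or not, is Ramsey in these powers.\par
We also show that a symmetric norm admits such a finite colouring only if it is equivalent to $l_2$, and that unit progressions of every length are Ramsey in any normed space that fails to have type $p$ for some $p<2$. For the question of Ivan, Leader and Walters we find the right order of magnitude: with $k$ colours one can force a common difference of $l_1$ norm $32k$, but not one of norm less than $(k-1)/2$.
\end{abstract}

\section{Introduction}

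A finite Euclidean set is \textit{Ramsey} if, for each $k$, every $k$-colouring of a Euclidean space of high enough dimension contains a monochromatic congruent copy of it. The subject goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS}, who proved that Ramsey sets lie on spheres. P\'alv\"olgyi \cite{P} recently found a spherical set that is not Ramsey, and OpenAI \cite{OAI} classified the Ramsey sets by an algebraic condition on their coordinates.

The first set that fails to be Ramsey is also the model for all the known obstructions. In a normed space, let us call $x-v,x,x+v$ a \textit{unit progression} if $\|v\|=1$. For the Euclidean norm we have
\[|x-v|^2-2|x|^2+|x+v|^2=2|v|^2,\]
and so colouring $x$ by $\lfloor|x|^2\rfloor$ modulo 4 leaves no unit progression monochromatic, whatever the dimension.

What happens for other norms? Ivan, Leader and Walters \cite{ILW} were led to this problem by their study of the block sets conjecture. They asked \cite[Question 5]{ILW} whether for every $k$ there are $d$ and $n$ such that each $k$-colouring of $\Z^n$ has a monochromatic $x-v,x,x+v$ with $\|v\|_1=d$. The corresponding statement for $l_\infty$ follows from the Hales--Jewett theorem, as Kupavskii and Sagdeev \cite{KS} observed. For $l_p$, with $1<p<\infty$ and $p\neq2$, Cook, Magyar and Pramanik \cite{CMP} showed that measurable sets of positive density in high dimension contain progressions with all sufficiently large gaps; see Durcik and Kova\v{c} \cite{DK} for longer progressions. These analytic results need measurability, and they do not allow the gap to be fixed in advance.

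Behind these examples lies a general problem: which property of a norm makes it possible to avoid unit progressions, and how many colours does it take? The aim of this paper is to show that the answer is governed by the distance to Hilbert space.

All our normed spaces are real and non-zero. Given such a space $X$, write $l_2^n(X)$ for $X^n$ with the norm $(\sum\|x_i\|^2)^{1/2}$. Thus Euclidean Ramsey theory is the case $X=\R$. Let $\chi(X)$ be the least $k$ such that every $l_2^n(X)$ has a $k$-colouring with no monochromatic unit progression. Let $D(X)$ be the least $D$ for which $X$ has an inner product whose norm $|\cdot|$ satisfies
\[\|v\|\leq|v|\leq D\|v\|\qquad\text{for all }v\in X.\]
(The least value is attained, by compactness in the topology of pointwise convergence.) Either quantity is taken to be $\infty$ if no finite value will do. A Banach space has $D(X)<\infty$ precisely when it is isomorphic to a Hilbert space.

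Our main result, Theorem \ref{main}, is that for every normed space
\[2D(X)^2\leq\chi(X)\leq2D(X)^2+3.\]
So a Banach space is isomorphic to a Hilbert space if and only if $\chi(X)$ is finite. Moreover, for every such space, arbitrary colourings can save at most two colours over the evident colouring by concentric ellipsoids. For instance, if $X$ is $\R^r$ with the $l_1$ norm then $D(X)^2=r$, and $\chi(X)$ turns out to be $2r$, $2r+1$ or $2r+2$. When $D(X)=\infty$, all the other obstructions of Euclidean Ramsey theory vanish too: every finite Euclidean set is then Ramsey in the spaces $l_2^n(X)$ (Theorem \ref{euclid}).

One can also colour $X$ itself, rather than its powers. We expect the same characterisation to hold there. We cannot prove this for all spaces, but we do so for two large classes. The first consists of the spaces with a symmetric basis (Theorem \ref{symmetric}). The second consists of the spaces that contain almost isometric copies of every $l_p^n$, for some $p$ that is not an even integer (Theorem \ref{general}). The latter needs no symmetry at all, and covers for example every equivalent norm on $l_1$. Finally, we answer the question of Ivan, Leader and Walters with the best possible order of magnitude: the least $d$ that works lies between $(k-1)/2$ and $32k$ (Theorem \ref{l1}).

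Our starting point is the method of \cite{OAI}. From there we take the use of ultrafilters to turn identities in a free group into statements about colourings, the use of averaging over permutations followed by small corrections to produce such identities, and the device of preparing the weights $1,1/2,\dots,1/N$ before applying the Hales--Jewett theorem. We prove the versions that we need. To this we add a duality argument, which identifies $D(X)^2$ as the exact amount of freedom in these identities, and a pigeonhole argument that converts this freedom into colours without loss. The duality is in the spirit of the Hahn--Banach criteria for factoring through Hilbert space due to Lindenstrauss and Pe\l czy\'nski \cite{LP}.

Section 2 contains the passage from colourings to free groups, and Section 3 the proof of the main theorem. Section 4 deals with larger configurations and with norms that have no symmetry, and Section 5 with $l_1$ and other symmetric norms. We end with some open problems in Section 6.

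\section{From colourings to free groups}

In this section we set up the language used in the rest of the paper. The idea is that, when a colouring is defined on words of every length, the fixed parts of a word may be treated as though they had inverses.

Let $V$ be a real vector space, and fix distinct reals $t_1,\dots,t_m$, where $m\geq3$. We will be looking for monochromatic sets $\{x+t_jv:1\leq j\leq m\}$ in $V^n$. For three-term progressions we always take $(t_1,t_2,t_3)=(-1,0,1)$, and in that case we also allow $V=\Z$. A \textit{word} is an element of $V^n$ for some $n\geq1$.

Let $F$ be the free group with one generator $\lt u$ for each non-zero $u\in V$, and put $\lt0=1$. We refer to elements of $F^m$ as \textit{tuples}, and identify $h\in F$ with the \textit{constant} tuple $(h,\dots,h)$. For $x,v\in V$ let
\[T(x,v)=(\lt{x+t_1v},\dots,\lt{x+t_mv}).\]
An \textit{expression} for a tuple $g$ is a factorisation
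\begin{equation}\label{expr}
g=h_0\,T(x_1,v_1)\,h_1\cdots T(x_N,v_N)\,h_N
\end{equation}
in which the $h_i$ are constant. Its \textit{direction} is the sequence $(v_1,\dots,v_N)$. Inverses of the tuples $T(x,v)$ are not allowed. When we multiply expressions, their directions are concatenated.

\begin{lemma}\label{transfer}
For every $k$-colouring $c$ of the set of all words there is a map $\phi:F\to[k]$ with the following property. If $g$ has an expression with direction $(v_1,\dots,v_N)$, then for some $n$ there are $x,v\in V^n$ such that $v$ is obtained from $(v_1,\dots,v_N)$ by inserting zeros and $c(x+t_jv)=\phi(g_j)$ for all $j$.
\end{lemma}
\begin{proof}
Let $S$ be the semigroup of words under concatenation, and let $\beta S$ be the semigroup of ultrafilters on $S$. Its product satisfies
\[\lim_{w\to qr}f(w)=\lim_{w\to q}\ \lim_{w'\to r}f(ww')\]
for every function $f$ on $S$ with finite range. We use the standard fact that $\beta S$ has an idempotent $e$ for which $H=e\,\beta S\,e$ is a group with identity $e$: any minimal idempotent will do (see \cite{HS}).

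Regarding elements of $V$ as words of length one, define a homomorphism $\rho:F\to H$ by $\rho(\lt u)=(eue)(e0e)^{-1}$. This formula is also correct for $u=0$. Put $\phi(h)=\lim_{w\to\rho(h)}c(w)$.

Now let $g$ be as in \eqref{expr}, and write $u_{ij}=x_i+t_jv_i$. Put $q_0=\rho(h_0)$, and $q_i=(e0e)^{-1}\rho(h_i)$ for $i\geq1$. As $eq_i=q_ie=q_i$, we have $\rho(g_j)=q_0u_{1j}q_1\cdots u_{Nj}q_N$, and therefore
\[\phi(g_j)=\lim_{w_0\to q_0}\cdots\lim_{w_N\to q_N}c(w_0u_{1j}w_1\cdots u_{Nj}w_N).\]
The $q_i$ do not depend on $j$, and ultrafilters are closed under finite intersections. So we can choose $w_0,\dots,w_N$ in turn so that $c(w_0u_{1j}w_1\cdots u_{Nj}w_N)=\phi(g_j)$ for all $j$ at once. These $m$ words have the required form.
\end{proof}

Note that a choice of one $k$-colouring of $V^n$ for each $n$ is the same thing as a $k$-colouring of all words. Hence, if every $k$-colouring of all words contains a monochromatic configuration of some kind, then there is an $n$ for which every $k$-colouring of $V^n$ does. By compactness, finitely many of these configurations in $V^n$ then already suffice.

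\section{The number of colours}

In this section we prove our main result.

\begin{theorem}\label{main}
Let $X$ be a normed space, and let $D=D(X)$. If $D$ is finite then
\[\lceil2D^2\rceil\leq\chi(X)\leq\lceil2D^2\rceil+2,\]
and if $D$ is infinite then so is $\chi(X)$.
\end{theorem}

The work is all in the lower bound. We take $V=X$. For use in the next section we allow any $t_1,\dots,t_m$, and we fix an exponent $1<p<\infty$; for Theorem \ref{main} only $m=3$ and $p=2$ matter. The \textit{cost} of an expression with direction $(v_1,\dots,v_N)$ is $\sum\|v_i\|^p$. We say that a tuple \textit{has cost} $s$ if it has some expression of cost $s$.

Here is the outline. For any $\gamma\in F$, two of $1,\gamma,\dots,\gamma^k$ get the same colour under $\phi$. If $(1,1,\gamma)$ has an expression, this yields a monochromatic progression, but we have no control over the power of $\gamma$ that occurs. So we want one tuple that has many different costs. In Hilbert space this is impossible, since the identity in the introduction shows that a tuple determines its cost. We will see that in general the cost can vary by any factor less than $D^2$.

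We begin with the commutative version of this assertion. Call two finite lists of pairs $(x,v)\in X^2$ \textit{matching} if, for each $j$, the points $x+t_jv$ form the same multiset for both lists. The cost of a list is the sum of $\|v\|^p$ over its members.

\begin{lemma}\label{duality}
Let $R\geq1$, and suppose that the costs $a,b$ of any two matching lists satisfy $b\leq Ra$. Then $p$ is an even integer less than $m$. If moreover $p=2$, then $D(X)^2\leq R$.
\end{lemma}
\begin{proof}
Let $E$ be the vector space of finitely supported functions $\mu:X^2\to\R$. Let $E_0$ be the subspace of those $\mu$ that sum to zero over each of the sets $\{(x,v):x+t_jv=y\}$, where $y\in X$ and $1\leq j\leq m$. Define a sublinear functional on $E$ by
\[\sigma(\mu)=\sum_{x,v}\max\{\mu(x,v),R\mu(x,v)\}\,\|v\|^p.\]
If $\mu\in E_0$ is integer-valued then its positive and negative parts are matching lists, and so $\sigma(\mu)\geq0$ by hypothesis. On any given finite support $E_0$ is defined by linear equations with integer coefficients, so its rational points are dense. Hence $\sigma\geq0$ on all of $E_0$.

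By the Hahn--Banach theorem there is a linear functional $L\leq\sigma$ on $E$ that vanishes on $E_0$. Let $G(x,v)$ be the value of $L$ at the indicator function of $(x,v)$. Applying $L\leq\sigma$ to this function and to its negative gives $\|v\|^p\leq G(x,v)\leq R\|v\|^p$. Being an abelian group, $X$ has a translation-invariant mean on its bounded functions. Let $f(v)$ be the mean of $x\mapsto G(x,v)$, so that
\begin{equation}\label{sandwich}
\|v\|^p\leq f(v)\leq R\|v\|^p.
\end{equation}

For any $x,v,u_1,\dots,u_m\in X$ we have
\[\sum_{\epsilon\in\{0,1\}^m}(-1)^{\epsilon_1+\dots+\epsilon_m}\,G\Big(x-\sum_i\epsilon_it_iu_i,\ v+\sum_i\epsilon_iu_i\Big)=0.\]
Indeed, the $j^{\text{th}}$ point determined by the pair indexed by $\epsilon$ is $x+t_jv+\sum_i\epsilon_i(t_j-t_i)u_i$. This does not depend on $\epsilon_j$, so the left-hand side is the value of $L$ at a member of $E_0$. Taking the mean over $x$, we see that all $m$-fold differences of $f$ vanish.

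It follows that, for any $w_1,\dots,w_r\in X$, the function $s\mapsto f(\sum s_iw_i)$ on $\Q^r$ is a polynomial of degree less than $m$. (It is such a polynomial on each lattice $N^{-1}\Z^r$ by Newton's formula, and these polynomials agree on $\Z^r$.) Take $v\neq0$ and apply \eqref{sandwich} to the polynomial $s\mapsto f(sv)$. Letting $s\to0$ and $s\to\infty$ shows that its lowest and highest terms both have degree $p$. So $p$ is an integer less than $m$, and $f(sv)=s^pf(v)$ for $s\in\Q$. Since $f(v)$ and $f(-v)$ are both positive, $p$ is even.

If $p=2$, then each of the above polynomials is homogeneous of degree 2. So the function $B(u,v)=\frac12(f(u+v)-f(u)-f(v))$ is symmetric and additive in each variable, and $B(v,v)=f(v)$. By \eqref{sandwich} it is bounded on bounded sets, and hence it is bilinear over $\R$. Thus $B$ is an inner product, and \eqref{sandwich} gives $D(X)^2\leq R$.
\end{proof}

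Matching lists give two tuples that agree in the abelianisation of $F$, and we must now make them agree in $F$. The next two lemmas supply corrections of negligible cost. This is where we use $p>1$.

\begin{lemma}\label{cheap}
Let $i\neq j$, let $h,h'\in F$ and let $\varepsilon>0$. Then there is a tuple $g$ of cost less than $\varepsilon$ with $g_i=h$ and $g_j=h'$.
\end{lemma}
\begin{proof}
The pairs $(h,h')$ that can be obtained for every $\varepsilon$ are closed under multiplication, and they include all pairs $(h,h)$. Since $\lt0=1$, it is enough to obtain $(1,\lt z\lt y^{-1})$ for all $y,z\in X$.

Put $y_l=y+\frac lN(z-y)$. For $1\leq l\leq N$ there is a tuple $T_l$ of the form $T(x,v)$ whose $i^{\text{th}}$ and $j^{\text{th}}$ entries are $\lt{y_{l-1}}$ and $\lt{y_l}$, with $v=(z-y)/(N(t_j-t_i))$. The product $T_N\lt{y_{N-1}}^{-1}\cdots T_1\lt{y_0}^{-1}$ has the two required entries, and its cost is a constant multiple of $N^{1-p}$.
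\end{proof}

Write $[b,h]=bhb^{-1}h^{-1}$, and let $F_1=F$ and $F_{s+1}=[F,F_s]$ be the lower central series of $F$.

\begin{lemma}\label{correct}
Let $1\leq j\leq m$, let $h\in F_m$ and let $\varepsilon>0$. Then there are tuples $Z,Z'$, each of cost less than $\varepsilon$, such that $Z'_j=hZ_j$ and $Z'_i=Z_i$ for all $i\neq j$.
\end{lemma}
\begin{proof}
For $I\subset[m]\setminus\{j\}$, call $h\in F$ \textit{$I$-good} if there are tuples $Z,Z'$ of arbitrarily small cost that agree on $I$ and have $Z'_j=hZ_j$. Constant tuples show that every $h$ is $\emptyset$-good.

The $I$-good elements form a normal subgroup. Indeed, suppose that $(Z,Z')$ works for $h$ and $(W,W')$ works for $h'$. Then $(Z',Z)$ works for $h^{-1}$, the pair $(bZ,bZ')$ works for $bhb^{-1}$, and the pair $(WW_j^{-1}Z,\,W'W_j^{-1}Z')$ works for $h'h$.

Next, suppose that $h$ is $I$-good, as shown by $(Z,Z')$, and let $i\notin I\cup\{j\}$ and $b\in F$. By Lemma \ref{cheap} there is a tuple $C$ of arbitrarily small cost with $C_i=Z_i^{-1}$ and $C_j=Z_j^{-1}b$. The tuples $Z'CZ$ and $ZCZ'$ agree on $I$, and both have $i^{\text{th}}$ entry $Z'_i$. Their $j^{\text{th}}$ entries are $hbZ_j$ and $bhZ_j$. So $[b,h]$ is $(I\cup\{i\})$-good.

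Applying this $m-1$ times, we see that all commutators $[b_m,[\dots,[b_2,b_1]\dots]]$ are $([m]\setminus\{j\})$-good. These generate $F_m$ as a normal subgroup.
\end{proof}

We can now build a tuple with prescribed costs.

\begin{lemma}\label{costs}
Let $0<s_1<\dots<s_r$. Suppose either that $p=2$ and $s_r/s_1<D(X)^2$, or that $p$ is not an even integer less than $m$. Then there is a tuple $g$, with $g_1=g_2=1$, that has each of $s_1,\dots,s_r$ as a cost.
\end{lemma}
\begin{proof}
Put $R=s_r/s_1$. By Lemma \ref{duality} there are matching lists whose costs satisfy $b>Ra$. Replace each pair $(x,v)$ by $T(x,v)$, to get lists of tuples $A_0$ and $B_0$ of the same length. Let $A_{l+1}$ be the list of the products of all the members of $A_l$, one product for each possible order, and define $B_{l+1}$ from $B_l$ in the same way. By induction we have the following.
\begin{itemize}
\item For each $j$, the $j^{\text{th}}$ entries of $A_l$ and of $B_l$ form the same multiset.
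\item All members of this multiset are congruent modulo $F_{l+1}$. This is because elements that are congruent modulo $F_{l+1}$ commute modulo $F_{l+2}$.
\item For $l\geq1$ there is a positive integer $M_l$ such that every member of $A_l$ has cost $M_la$ and every member of $B_l$ has cost $M_lb$.
\end{itemize}

Take $f$ from $A_{m-1}$ and $f'$ from $B_{m-1}$, so that $f_j^{-1}f'_j\in F_m$ for all $j$. For $j=1,\dots,m$ in turn, apply Lemma \ref{correct} with $h=f_j^{-1}f'_j$, and replace $f$ by $fZ'$ and $f'$ by $f'Z$. This makes the $j^{\text{th}}$ entries equal, and it preserves both equality and congruence modulo $F_m$ in the other entries. At the end we have $f=f'$.

Multiply this tuple by some $T(0,v)$ with $v$ small and non-zero, and then by a tuple from Lemma \ref{cheap} that makes its first two entries equal to 1. All the extra costs can be made as small as we like. So we obtain a tuple, with first two entries 1, that has two costs $\alpha$ and $\beta$ with $\beta>R\alpha>0$.

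For $\lambda>0$, the automorphism $\lt u\mapsto\lt{\lambda u}$ of $F$ takes expressions to expressions and multiplies costs by $\lambda^p$. Hence for each $\theta>0$ there is a tuple $f(\theta)$, with first two entries 1, that has both $\theta\alpha$ and $\theta\beta$ as costs. Put $\theta_i=(s_{i+1}-s_i)/(\beta-\alpha)$ for $1\leq i<r$. Since $\alpha s_r<\beta s_1$, we have $\alpha(\theta_1+\dots+\theta_{r-1})<s_1$. So there is a $\theta_r>0$ with $\alpha(\theta_1+\dots+\theta_r)=s_1$.

Let $g=f(\theta_1)\cdots f(\theta_r)$. Using the more expensive expression for the first $i-1$ factors, and the cheaper one for the rest, we obtain the cost $s_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start with the upper bound, which is the argument of \cite{EGMRSS}. Let $Y$ be any normed space with an inner product norm satisfying $\|v\|\leq|v|\leq D\|v\|$; each $l_2^n(X)$ is such a space. Colour $y\in Y$ by $\lfloor|y|^2\rfloor$ modulo $\lceil2D^2\rceil+2$. If $\|v\|=1$, then the integer
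\[\lfloor|x-v|^2\rfloor-2\lfloor|x|^2\rfloor+\lfloor|x+v|^2\rfloor\]
differs from $2|v|^2\in[2,2D^2]$ by less than 2. So it lies strictly between $0$ and $2D^2+2$, and the progression is not monochromatic.

For the lower bound, let $k<2D^2$ be a positive integer, where $D$ may be infinite. We must show that every $k$-colouring of the words over $X$ has a monochromatic unit progression. This is trivial if $k=1$, so let $k\geq2$. Take $p=2$ and $(t_1,t_2,t_3)=(-1,0,1)$, and let $\phi$ be given by Lemma \ref{transfer}. It is enough to find a tuple of cost 1 on whose entries $\phi$ is constant.

As $k/2<D^2$, Lemma \ref{costs} gives a tuple $(1,1,\gamma)$ that has all the costs $1/2,1/3,\dots,1/k$. Replacing each $T(x,v)$ by $T(x,-v)$, we see that $(\gamma,1,1)$ has these costs as well. By the pigeonhole principle $\phi(\gamma^i)=\phi(\gamma^{i+l})$ for some $i\geq0$ and some $1\leq l\leq k$. If $l\geq2$, we use the tuple
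\[(\gamma^i,\gamma^i,\gamma^{i+l})=\gamma^i\,(1,1,\gamma)^l,\]
which has cost $l\cdot\frac1l=1$. If $l=1$, we use instead
\[(\gamma^{i+1},\gamma^i,\gamma^{i+1})=\gamma^i\,(\gamma,1,1)\,(1,1,\gamma),\]
which has cost $\frac12+\frac12=1$.
\end{proof}

\section{Larger configurations and general norms}

With more than three points the pigeonhole principle is no longer enough, and we use the Hales--Jewett theorem \cite{HJ} in its place. This states that for all $m$ and $k$ there is an $N$ such that every $k$-colouring of $[m]^N$ has a monochromatic line. Here a \textit{line} is formed by fixing some of the coordinates and letting the others (the \textit{active} ones, of which there is at least one) run through $1,\dots,m$ together.

Given a tuple $g$ and a map $\phi:F\to[k]$, colour $(j_1,\dots,j_N)$ by $\phi(g_{j_1}\cdots g_{j_N})$. A monochromatic line then tells us the following.
\begin{itemize}
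\item[$(*)$] For some $1\leq l\leq N$, there is a product of $l$ copies of $g$ and some constant tuples on whose entries $\phi$ is constant.
\end{itemize}

\begin{theorem}\label{euclid}
Let $X$ be a normed space with $D(X)=\infty$, let $P$ be a finite subset of Euclidean space $\R^r$, and let $k$ be a positive integer. Then there exists $n$ such that every $k$-colouring of $l_2^n(X)$ contains a monochromatic image of $P$ under an affine isometry $\R^r\to l_2^n(X)$.
\end{theorem}
\begin{proof}
We may assume that $P=A^r$, where $A=\{t_1,\dots,t_m\}$. By Lemma \ref{costs}, with $p=2$, there is a tuple $g$ that has all the costs $1,1/2,\dots,1/N$. The product in $(*)$ then has cost 1. So Lemma \ref{transfer} gives the case $r=1$.

The general case follows by the usual product argument \cite{EGMRSS}. By induction and compactness, take a finite set $W$ that works for $A^{r-1}$ and $k$ colours, and a finite set $W'$ that works for $A$ and $k^{|W|}$ colours. Given a $k$-colouring of $W\times W'$, colour each $w'\in W'$ by the colouring of $W\times\{w'\}$. We get a copy of $A$ along which this colouring is constant, and then a monochromatic copy of $A^{r-1}$ in $W$. Their product is the desired copy of $A^r$.
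\end{proof}

Together with Theorem \ref{main}, this is a dichotomy: in the $l_2$-powers of a normed space, either the three-term progression fails to be Ramsey or every finite Euclidean set is Ramsey.

We now turn to colourings of $X$ itself. Recall that $l_p$ is \textit{finitely representable} in $X$ if for all $n$ and all $\varepsilon>0$ there is a linear map $J:l_p^n\to X$ with $\|z\|_p\leq\|Jz\|\leq(1+\varepsilon)\|z\|_p$. Such a map only yields progressions whose gap is close to 1, and an arbitrary colouring does not allow us to adjust the gap afterwards. Instead we will adjust all the gaps in advance, using Brouwer's fixed point theorem. (Brass \cite{Br} and Dekster \cite{De} used a topological argument of this kind to find equilateral sets in normed spaces.) To make room for the adjustment, we mix a little of the $l_2$ norm into the $l_p$ norm.

\begin{theorem}\label{general}
Let $X$ be a normed space in which $l_p$ is finitely representable, for some $1\leq p\leq\infty$ that is not an even integer. Then for every finite colouring of $X$ and all reals $t_1,\dots,t_m$ there are $x,v\in X$, with $\|v\|=1$, such that the points $x+t_jv$ all have the same colour.
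\end{theorem}
\begin{proof}
Since $l_{3/2}$ is finitely representable in $l_1$ and in $l_\infty$ (see \cite{MS}), we may assume that $1<p<\infty$. We may also assume that the $t_j$ are distinct and that $m\geq3$. Let $k$ be the number of colours, let $N$ be as in $(*)$, and work with $V=\R$.

By Lemma \ref{costs} there is a tuple $g$ that has all the costs $\frac1l\big(1-\frac12(l/N)^{p/2}\big)$ for $1\leq l\leq N$. Choose reals $\lambda_j$ with $\sum\lambda_j=\sum\lambda_jt_j=0$ and $\sum\lambda_jt_j^2=1$, and let $\psi:F\to\R$ be the homomorphism with $\psi(\lt u)=u^2$. Then every expression for $g$ satisfies $\sum v_i^2=\sum\lambda_j\psi(g_j)$. Call this number $Q$; it is positive. Put $\eta=\frac12(NQ)^{-p/2}$. The product in $(*)$ now has an expression whose direction $v$ has $\|v\|_p^p=1-\frac12(l/N)^{p/2}$ and $\|v\|_2^2=lQ$, so that
\begin{equation}\label{mixed}
\|v\|_p^p+\eta\|v\|_2^p=1.
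\end{equation}
By Lemma \ref{transfer} and the remark after it, in some $\R^n$ there is a finite family of sets $\{x+t_jv\}$, each satisfying \eqref{mixed}, one of which is monochromatic in any $k$-colouring. Let $w_1,\dots,w_s$ be the vectors $v$ that occur, listed once each up to sign. By \eqref{mixed}, no two of them are proportional. It suffices to find a linear map $\R^n\to X$ that sends every $w_i$ to a unit vector, as we can then pull back the colouring of $X$.

For $\theta\in\R^n$ let $a(\theta)=(|\theta\cdot w_1|^p,\dots,|\theta\cdot w_s|^p)$. These vectors span $\R^s$. Indeed, suppose that $\sum c_i|\theta\cdot w_i|^p$ vanishes identically. Near a point $\theta$ that is orthogonal to $w_i$ but to no other $w_{i'}$, all the other terms are infinitely differentiable. But $|\theta\cdot w_i|^p$ is not, as $p$ is not an even integer. So $c_i=0$.

Let $K$ be the convex cone generated by the $a(\theta)$. We claim that $\mathbf1=(1,\dots,1)$ lies in its interior. If not, there is a non-zero linear functional $L$ with $L\geq0$ on $K$ and $L(\mathbf1)\leq0$. Now the expectation of $|\theta\cdot w|^p$ for a standard Gaussian vector $\theta$ is a constant multiple of $\|w\|_2^p$. So \eqref{mixed} says that
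\[\mathbf1=a(e_1)+\dots+a(e_n)+\eta'\,\mathbb{E}\,a(\theta)\]
for some $\eta'>0$. As $L(a(\theta))$ is continuous, non-negative and not identically zero, we get $L(\mathbf1)>0$. This proves the claim.

Choose $0<\delta\leq1$ with $\mathbf1+[-\delta,\delta]^s\subset K$. The vertices of this cube are non-negative combinations of finitely many vectors $a(\theta_1),\dots,a(\theta_M)$. Interpolating multilinearly between the vertices, we find continuous functions $b_1,\dots,b_M\geq0$ on $[-\delta,\delta]^s$ with $\sum_lb_l(y)a(\theta_l)=\mathbf1+y$. The linear map
\[U_y:\R^n\to l_p^M,\qquad U_yx=\big(b_l(y)^{1/p}\,\theta_l\cdot x\big)_{l=1}^M,\]
therefore satisfies $\|U_yw_i\|_p^p=1+y_i$ for each $i$.

Take a linear map $J:l_p^M\to X$ with $\|z\|_p^p\leq\|Jz\|^p\leq(1+\delta/2)\|z\|_p^p$, and put $f_i(y)=1+y_i-\|JU_yw_i\|^p$. Then $|f_i(y)|\leq\delta$, so $f$ is a continuous map from $[-\delta,\delta]^s$ to itself. At a fixed point $y$ of $f$ we have $\|JU_yw_i\|=1$ for all $i$, as required.
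\end{proof}

The hypothesis is a mild one. For an infinite-dimensional $X$, let $p_X\in[1,2]$ be the supremum of its types and let $q_X\in[2,\infty]$ be the infimum of its cotypes. The Maurey--Pisier theorem \cite{MP} (see also \cite{MS}) states that $l_{p_X}$ and $l_{q_X}$ are finitely representable in $X$. So Theorem \ref{general} applies unless $p_X=2$ and $q_X$ is an even integer. In particular it applies to every equivalent norm on $l_1$, on $c_0$, or on $L_p$ with $p$ not an even integer. If we allow a small tolerance in the gap, we can dispose of the even integers greater than 2 as well.

\begin{corollary}\label{near}
Let $\varepsilon>0$. If an infinite-dimensional normed space $X$ has a finite colouring with no monochromatic $x-v,x,x+v$ with $1\leq\|v\|\leq1+\varepsilon$, then $p_X=q_X=2$.
\end{corollary}
\begin{proof}
Otherwise $l_p$ is finitely representable in $X$ for some $p\neq2$, and as before we may take $1<p<\infty$. Apply Lemma \ref{costs} over $\R$, with $m=3$ and costs $1,1/2,\dots,1/N$. By $(*)$ and Lemma \ref{transfer}, for some $n$ every colouring of $l_p^n$ with the given number of colours has a monochromatic unit progression. Pulling back the colouring of $X$ along a map $J$ as above gives a contradiction.
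\end{proof}

\section{The $l_1$ norm and other symmetric norms}

Lemma \ref{cheap} is false for $p=1$, and in any case a general norm is not additive over coordinates. For three points, however, we can do without corrections altogether: there is an explicit supply of identities, coming from cutting rectangles into squares.

Throughout this section $(t_1,t_2,t_3)=(-1,0,1)$, and $V$ is $\Z$ or $\R$. For $x\in V$ and positive $a,b\in V$ put
\[r(x;a,b)=\lt{x+a}\lt x^{-1}\lt{x+b}\lt{x+a+b}^{-1}.\]
By a \textit{dissection} of a rectangle we mean a partition into squares obtained by repeatedly cutting a rectangle into two rectangles, all side lengths being in $V$. The first identity in the proof below uses a reversal, much as the palindromic pattern of \cite{ILW} does.

\begin{lemma}\label{squares}
If the $a\times b$ rectangle has a dissection into squares of sides $c_1,\dots,c_s$, then the tuple $(1,r(x;a,b),1)$ has an expression whose direction is a rearrangement of $(c_1,-c_1,\dots,c_s,-c_s)$.
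\end{lemma}
\begin{proof}
For a single square we have
\[T(x+a,a)\,\lt x^{-1}\,T(x+a,-a)\,\lt{x+2a}^{-1}=(1,r(x;a,a),1).\]
The two kinds of cut correspond to the identities
\begin{align*}
r(x;a,b+b')&=r(x;a,b)\,r(x+b;a,b'),\\
r(x;a+a',b)&=h\,r(x;a,b)\,h^{-1}\,r(x+a;a',b),
\end{align*}
where $h=\lt{x+a+a'}\lt{x+a}^{-1}$. Conjugating an expression by a constant does not change its direction, so we are done by induction.
\end{proof}

\begin{theorem}\label{l1}
For every $k$ there exists $n$ such that every $k$-colouring of $\Z^n$ has a monochromatic $x-v,x,x+v$ with $\|v\|_1=32k$. On the other hand, $32k$ cannot be replaced by any positive integer $d<(k-1)/2$.
\end{theorem}
\begin{proof}
Given a $k$-colouring of the words over $\Z$, take $\phi$ from Lemma \ref{transfer}. Let $L=4k$, and put $h_i=\lt{4i+L}\lt{4i}^{-1}$ for $0\leq i\leq k$. By the pigeonhole principle $\phi(h_i)=\phi(h_{i+l})$ for some $i$ and some $1\leq l\leq k$. We have
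\[(h_{i+l},h_i,h_{i+l})=(1,r(4i;L,4l),1)\,h_{i+l}.\]
So, by Lemmas \ref{transfer} and \ref{squares}, it is enough to dissect the $L\times4l$ rectangle into squares whose sides add up to $4L=16k$.

Cut off an $L\times4$ strip. Dissect the remainder, if there is any, by repeatedly cutting off the largest possible square. Each such cut reduces the sum of the two dimensions by the side of the square. So the sides of these squares add up to some $E\leq L+4(l-1)\leq2L$, and $E$ is even. Now cut the strip into $L$ squares of side 2. Cutting one of these into four unit squares increases the sum of the sides by 2, so the strip can contribute any even number from $2L$ to $4L$. In particular it can contribute $4L-E$.

For the second assertion, note that an integer vector with $\|v\|_1=d$ has $d\leq\|v\|_2^2\leq d^2$. As in the proof of Theorem \ref{main}, colouring $x$ by $\lfloor\|x\|_2^2/d\rfloor$ modulo $2d+2$ leaves no such progression monochromatic. If $d<(k-1)/2$ then this uses at most $k$ colours.
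\end{proof}

The same lemma shows that there is nothing special about $l_1$ here. A norm on the space $c_{00}$ of finitely supported real sequences is \textit{symmetric} if it is unchanged by permuting the coordinates and by changing their signs.

\begin{theorem}\label{symmetric}
Let $\|\cdot\|$ be a symmetric norm on $c_{00}$. Then $c_{00}$ has a finite colouring with no monochromatic unit progression if and only if $\|\cdot\|$ is equivalent to the $l_2$ norm.
\end{theorem}
\begin{proof}
The `if' part was shown in the proof of Theorem \ref{main}. So suppose that the norm is not equivalent to $l_2$, and that we are given a $k$-colouring of $c_{00}$. This induces a colouring of the words over $\R$; take $\phi$ from Lemma \ref{transfer}.

Let $\lambda(N)$ be the norm of a vector of $N$ ones, which is non-decreasing in $N$. We claim that the ratio $\|u\|/\lambda(\|u\|_2^2)$, for non-zero integer vectors $u$, is not confined to any interval $[1/C,C]$. Suppose that it is, and let $u,u'$ be two such vectors. Replacing them by suitable multiples, we may assume that $\|u\|_2\leq\|u'\|_2\leq2\|u\|_2$. Then $\|u\|\leq C^2\|u'\|$, and so $\|u\|/\|u\|_2\leq2C^2\|u'\|/\|u'\|_2$. By scaling and continuity this makes the two norms equivalent, which proves the claim.

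For a vector $u=(u_1,\dots,u_s)$ of positive integers and for $\theta>0$, let $\gamma(\theta)=\prod_ir(0;\theta u_i,\theta u_i)$. We may leave each square whole, or cut it into squares of side $\theta$. So by Lemma \ref{squares} the tuple $(1,\gamma(\theta),1)$ has expressions with directions $\theta y$ and $\theta z$, up to rearrangement, where $y=(u,-u)$ and $z$ is a vector of $2\|u\|_2^2$ entries $\pm1$. The norms of $y$ and $z$ are within a factor 2 of $\|u\|$ and $\lambda(\|u\|_2^2)$ respectively. Let $a$ be the smaller and $b$ the larger of $\|y\|$ and $\|z\|$. By the claim, we can choose $u$ so that $b\geq3k^2a$.

For $\theta\in[\frac1{2b},\frac3{2b}]^k$, let $\gamma=\gamma(\theta_1)\cdots\gamma(\theta_k)$. For $1\leq l\leq k$, form an expression for $(1,\gamma^l,1)$ by using the direction of norm $b\theta_l$ for one of the factors $\gamma(\theta_l)$, and the direction of smaller norm for every other factor. Let $f_l(\theta)$ be the norm of the resulting direction. This is continuous in $\theta$, and the triangle inequality gives
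\[|f_l(\theta)-b\theta_l|\leq k^2\cdot\frac{3a}{2b}\leq\frac12.\]
So the map that replaces each $\theta_l$ by $\theta_l+(1-f_l(\theta))/b$ sends our cube to itself. At a fixed point we have $f_l(\theta)=1$ for every $l$.

For this $\theta$, choose $i\geq0$ and $1\leq l\leq k$ with $\phi(\gamma^i)=\phi(\gamma^{i+l})$. The tuple $\gamma^i(1,\gamma^l,1)$ has an expression whose direction has norm 1, and inserting zeros does not change the norm. So Lemma \ref{transfer} gives a monochromatic unit progression.
\end{proof}

We remark that this covers Orlicz and Lorentz norms that are extremely close to $l_2$, for which Corollary \ref{near} says nothing.

\section{Discussion and open problems}

The main thing that we have not been able to do is to remove the powers from the characterisation in Theorem \ref{main}.

\begin{conjecture}\label{conj}
A Banach space has a finite colouring with no monochromatic unit progression if and only if it is isomorphic to a Hilbert space.
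\end{conjecture}

By the results above, a counterexample would have to have $p_X=2$ and $q_X$ an even integer, and its norm could not be symmetric. If one forbids all gaps between $1$ and $1+\varepsilon$, then only spaces with $p_X=q_X=2$ remain. The real test seems to be the weak Hilbert spaces, such as the 2-convexified Tsirelson space. Our arguments need a great many interchangeable copies of one non-Euclidean piece, and such spaces do not provide them.

Theorem \ref{main} leaves three possible values for $\chi(X)$, and it would be interesting to know whether anything other than $D(X)$ is needed to decide between them.

\begin{question}
Is $\chi(X)$ a function of $D(X)$ alone?
\end{question}

Finally, our proofs give no useful bound on the dimension. Since $D(l_1^n)^2=n$, the space $l_1^n$ can be coloured with $2n+2$ colours so that no unit progression is monochromatic. Thus the dimension in Theorem \ref{l1} is at least linear in $k$, whatever value of $d$ we choose. In view of the theorems above, it is natural to suspect that this quadratic colouring is again close to the truth.

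\begin{question}
Is there a constant $C$ such that every $k$-colouring of $l_1^n$, with $n\geq Ck$, has a monochromatic unit progression? Is it at least enough for $n$ to be polynomial in $k$?
\end{question}

\end{document}
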